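\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\val}{\mathit{val}}
\newcommand{\dec}{\mathit{dec}}
\newcommand{\fr}{\mathit{fr}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\tp}{\mathit{top}}

\begin{document}

\title{Recognizable sets of generalized trees\\ and of countable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A set of countable structures denoted by infinite terms is \emph{recognizable} if a parity tree automaton accepts exactly the terms that denote its members. We prove that recognizability is equivalent to definability in counting monadic second-order logic for join-trees, ordered join-trees, quasi-trees, countable graphs of bounded tree-width and countable cographs. The first three cases answer a question of Courcelle and extend a theorem of Carton, Colcombet and Puppis on countable words. The fourth extends to infinite graphs the solution of Courcelle's conjecture by Boja\'nczyk and Pilipczuk. For countable cographs we show that no transduction can produce decompositions of finite width, in contrast with Siebertz's theorem on finite graphs. We obtain the equivalence for them by proving that the logic is closed under fixed points over the modular decomposition.
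\end{abstract}

\section*{Introduction}

A finite graph of small width is denoted by a finite term, and a set of such graphs is recognizable when the terms denoting its members form a regular tree language. Courcelle proved that sets definable in \emph{counting monadic second-order} (CMS) logic are recognizable, and he conjectured the converse for bounded tree-width \cite{Cou90}. Boja\'nczyk and Pilipczuk proved the conjecture \cite{BP16}. After partial results in \cite{BGP,Kal}, Siebertz recently obtained it for bounded clique-width, equivalently bounded rank-width \cite{Sie}. All these theorems concern finite graphs, and they rest on constructing a decomposition by logical formulas.

Decompositions of countable graphs need trees whose paths may have any countable order type. These are the \emph{join-trees}, \emph{ordered join-trees} and \emph{quasi-trees} of \cite{Cou17}. That article denotes them by infinite terms and determines which \emph{single} objects are logically definable. For \emph{sets} of objects, the model is the theorem of Carton, Colcombet and Puppis that recognizability equals definability for countable words \cite{CCP}. The conclusion of \cite{Cou17} asks for a notion of recognizability under which this theorem extends to join-trees and quasi-trees.

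Finite algebras alone do not give such a notion. Boja\'nczyk and Klin found a non-definable set of infinite binary trees that is recognized by an algebra with finite sorts \cite{BK}. Such examples disappear if one looks at regular trees only \cite{CDK}, but we want to treat all countable structures. We therefore keep the formulation by terms, in the spirit of \cite{Blu}: a set is \emph{recognizable} if the finite and infinite terms that denote its members form a regular set. For countable words this agrees with the notion of \cite{CCP}.

We prove that recognizability is equivalent to CMS-definability, and also to order-invariant monadic second-order definability, for sets of:
\begin{enumerate}[label=(\alph*)]
\item join-trees, ordered join-trees and quasi-trees (Theorem \ref{T:join});
\item countable graphs of tree-width at most $k$ (Theorem \ref{T:tw});
\item countable cographs (Theorem \ref{T:co}).
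\end{enumerate}
In cases (a) and (b), one can moreover decide whether the answer of a given automaton depends only on the denoted structure. The case of all countable graphs of bounded rank-width remains open.

There are three obstacles. First, a formula cannot guess a term: it can neither enumerate an infinite set of sons nor put a binary tree on a dense line. We enlarge the automaton until its local conditions no longer depend on these choices, and we use the complement automaton to show that its language has not changed. The idea of making an automaton symmetric goes back to \cite{JW}, and a related saturation is used for regular trees in \cite{CDK}. For trees of height one, our statement reduces to the theorem of \cite{CCP} on yields. Second, a countable graph must be parsed. For tree-width we cut it into definable finite pieces, and obtain decompositions of optimal width. Third, for cographs parsing is impossible (Proposition \ref{P:nolayout}), so the method used for finite graphs breaks down already at rank-width one. We show that well-founded families of modules can nevertheless be encoded by sets of vertices, and that they suffice to certify arbitrary nested fixed points.

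Sections 1 and 2 fix notation and state the results that we use. Section 3 proves the basic theorem, for trees in which some sets of sons are ordered and others are not. Sections 4, 5 and 6 treat (a), (b) and (c).

\section{Terms, automata and arrangements}

All structures are finite or countably infinite, and are considered up to isomorphism. Trees and graphs are nonempty. In a rooted tree the root is the largest node.

For a finite signature $F$, we denote by $T^\infty(F)$ the set of finite and infinite terms over $F$. A term is identified with the labelled ordered tree of its positions.

A \emph{parity automaton} has a finite set of states, some of them initial, and transitions $(q,f,q_1,\dots,q_r)$ for symbols $f$ of arity $r$. Each state has an integer \emph{priority}. A run assigns states to positions according to the transitions. It is accepting if it starts in an initial state and every infinite branch satisfies the \emph{parity condition}: the largest priority met infinitely often is even. A set of terms is \emph{regular} if some parity automaton accepts it. By Rabin's theorem, these are effectively the monadic second-order (MS) definable sets. They are closed under complement, and their equality is decidable \cite{Rab,Tho}.

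An \emph{arrangement} over a set $X$ is a possibly empty linear order labelled by $X$. An \emph{$X$-term} is a term built from a binary symbol $\bullet$, a constant $\Omega$, and the elements of $X$ used as constants. Its \emph{frontier} $\fr(s)$ is the arrangement of the occurrences of elements of $X$, from left to right. Every arrangement is a frontier \cite{Cou78}.

An equivalence $\approx$ on arrangements is a \emph{congruence} if, for every countable linear order $I$, the conditions $w_i\approx w'_i$ $(i\in I)$ imply that the concatenations of the $w_i$ and of the $w'_i$ along $I$ are equivalent.

\begin{thm}[\cite{CCP}]\label{T:CCP}
Let $X$ be finite. Every union of classes of a congruence with at most $N$ classes is MS-definable. A finite list of sentences containing a definition of each such set can be computed from $X$ and $N$.
\end{thm}

The second assertion is the effective form of the result of \cite{CCP}. The quotient is determined by finite tables subject to decidable axioms, and the sentence is computed from these tables.

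\section{Monadic second-order logic and recognizability}

CMS logic adds to MS logic the predicates ``$X$ is finite and $|X|\equiv r \pmod q$''. In particular it expresses finiteness. In the presence of a linear order these predicates are MS-expressible. A subset of a class $\mathcal C$ is \emph{order-invariantly definable} if some MS sentence, using an extra symbol for a linear order, holds in $S\in\mathcal C$ exactly when $S$ belongs to the subset, whichever order is put on $S$.

An \emph{MS-} or \emph{CMS-transduction} chooses finitely many sets satisfying a formula, called its \emph{parameters}. It then takes a fixed number of copies of the input and defines the output on them by formulas. For each sentence $\varphi$, the existence of an output satisfying $\varphi$ is expressed by a computable sentence about the input. This sentence is in MS logic if $\varphi$ and the transduction are. This is \emph{backwards translation} \cite{CE}.

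The \emph{$m$-type} of a structure is the set of CMS sentences of quantifier rank and moduli at most $m$ that it satisfies. There are finitely many $m$-types. In a structure with unary and binary relations, a \emph{module} is a set whose elements are related in the same way to each outside element. We use the composition theorem for generalized sums \cite{She,BCL} in the following form.

\begin{lem}\label{L:comp}
Let a structure be partitioned into modules. Its $m$-type is determined by the quotient structure in which each module is labelled by its own $m$-type. For each $m$-type $\tau$, a CMS sentence about this labelled quotient says that the result is $\tau$.
\end{lem}

The usual induction on formulas covers the counting predicates. Indeed, a set is finite if and only if it has finitely many nonempty traces on the modules and all of them are finite; its size is then the sum of their sizes.

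\begin{defi}[Recognizability]\label{D:rec}
A \emph{presented class} is a class $\mathcal C$ of structures together with an MS-transduction $\val$, without parameters, from a regular set of terms onto $\mathcal C$. A set $L\subseteq\mathcal C$ is \emph{recognizable} if $\val^{-1}(L)$ is regular. A set of terms is \emph{invariant} if it has the form $\val^{-1}(L)$.
\end{defi}

\begin{prop}\label{P:easy}
In a presented class, CMS-definable sets are order-invariantly definable, and order-invariantly definable sets are recognizable.
\end{prop}

\begin{proof}
Any linear order allows one to eliminate the counting predicates. The elements of $\val(t)$ are copies of positions of $t$, so they carry a linear order that is MS-definable in $t$. The second assertion follows by backwards translation.
\end{proof}

\section{Mixed trees}

\begin{defi}[Mixed trees and their terms]\label{D:mixed}
Let $\Sigma$ be a finite alphabet, each letter being declared \emph{ordered} or \emph{unordered}. A \emph{$\Sigma$-tree} is a rooted tree labelled by $\Sigma$, in which every node has finitely many ancestors. The sons of each node with an ordered letter carry a linear order, of any countable type.

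Consider the letters as unary symbols. A term over $\Sigma\cup\{\bullet,\Omega\}$ with a letter at its root denotes a $\Sigma$-tree. The nodes are the occurrences of letters, with the ancestor relation of the term, and the sons of an ordered node are ordered from left to right.

Conversely, choose for each node $x$ of a $\Sigma$-tree $T$ a \emph{local term} whose frontier lists the sons of $x$ once each, in their order if $x$ is ordered. Placing this term below the letter of $x$, for all $x$, \emph{assembles} a term that denotes $T$. Hence $\Sigma$-trees form a presented class.
\end{defi}

\begin{defi}[Annotations]\label{D:ann}
A \emph{scheme} $\mathbf S$ consists of a finite set $E$ of \emph{colours}, each with a priority and some of them initial, and of a set $\mathbf S(e,a)$ of arrangements over $E$ for each $e\in E$ and $a\in\Sigma$. If $a$ is unordered, membership in $\mathbf S(e,a)$ must depend only on the multiset of colours.

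An \emph{$\mathbf S$-annotation} of a $\Sigma$-tree is a colouring $\lambda$ of its nodes such that:
\begin{enumerate}[label=(\roman*)]
\item the root has an initial colour;
\item if $x$ has letter $a$, the colours of its sons form an element of $\mathbf S(\lambda(x),a)$;
\item every infinite branch satisfies the parity condition.
\end{enumerate}
Let $L(\mathbf S)$ be the set of trees that have such an annotation. The scheme is \emph{definable} if $\mathbf S(e,a)$ is defined by an MS sentence when $a$ is ordered, and by a CMS sentence that does not use the order when $a$ is unordered.
\end{defi}

\begin{thm}\label{T:mixed}
The following properties of a set $L$ of $\Sigma$-trees are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $L$ is recognizable;
\item $L=L(\mathbf S)$ for some definable scheme $\mathbf S$;
\item $L$ is CMS-definable.
\end{enumerate}
Moreover, from any parity automaton one can compute a finite list of CMS sentences such that, if the automaton accepts $\val^{-1}(L)$ for some $L$, then one of them defines $L$.
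\end{thm}

\begin{proof}
The existence of an annotation for a definable scheme is CMS-expressible, so (2) implies (3). Proposition \ref{P:easy} shows that (3) implies (1).

Assume (1). Let $\mathcal A$ accept the terms whose value is in $L$, and let $\mathcal B$ accept those whose value is not in $L$. Let $E$ be the set of pairs $(q,\pi)$ formed by a state and a priority of $\mathcal A$. The priority of this colour is $\pi$, and it is initial if $q$ is.

A \emph{$p$-run} of either automaton on an $E$-term starts in state $p$, obeys the transitions at $\bullet$ and $\Omega$, and satisfies the parity condition on infinite branches. Nothing is required at the leaves labelled in $E$. The \emph{trace} of such a leaf is the triple made of its label, its state, and the largest priority on the path from the root to it, ends included.

\medskip\noindent\emph{Step 1: a first scheme.}
Put $\fr(s)$ in $\mathbf S_0((q,\pi),a)$ if, for some transition $(q,a,q')$ of $\mathcal A$, the $E$-term $s$ has a $q'$-run all of whose traces have the form $((q'',\pi''),q'',\pi'')$. If $a$ is unordered, add all arrangements having the same multiset.

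An accepting run on a term gives an $\mathbf S_0$-annotation of its value. Conversely, the local terms and runs that witness an $\mathbf S_0$-annotation of $T$ assemble into a term denoting $T$ and an accepting run on it. Thus $L=L(\mathbf S_0)$. In general this scheme is not definable, since frontiers of regular sets of terms include all context-free languages.

\medskip\noindent\emph{Step 2: two equivalences.}
The \emph{profile} of a run of $\mathcal B$ on an $E$-term is its set of traces. Write $s\equiv s'$ if, for every state $p$ of $\mathcal B$, the $p$-runs on $s$ and on $s'$ have the same set of profiles. There is a computable bound $N$ on the number of classes of $\equiv$.

Suppose that $s_i\equiv s'_i$ for $i\in I$, and that $u$ is a term with frontier $I$. Then $u[s_i]_{i\in I}\equiv u[s'_i]_{i\in I}$. Indeed, in a run on the first term we can replace the run on each $s_i$ by a run on $s'_i$ with the same initial state and profile, and this does not change the whole profile.

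Write $w\sim w'$ if $w=\fr(s)$ and $w'=\fr(s')$ for some $s\equiv s'$. This relation is reflexive and symmetric. Its transitive closure $\approx$ has at most $N$ classes. It equals the $N$-fold composition of $\sim$, because a shortest chain uses each class of $\equiv$ at most once. Applying the preceding paragraph $N$ times shows that $\approx$ is a congruence. By Theorem \ref{T:CCP}, its classes are MS-definable.

Define $\sim'$ and $\approx'$ in the same way on multisets, by forgetting the order of frontiers. Again $\approx'$ has at most $N$ classes and is the $N$-fold composition of $\sim'$. It is compatible with the union of two multisets. For each colour, the class of $n$ copies of it is therefore periodic in $n\geq N$, with a period dividing $N!$. Hence the class of a multiset is determined by the following data for each colour: whether its multiplicity $n$ is finite and, if so, $\min(n,N)$ and $n \bmod N!$. So the classes of $\approx'$ are CMS-definable.

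\medskip\noindent\emph{Step 3: saturation.}
Let $\mathbf S_{i+1}(e,a)$ consist of the arrangements related to an element of $\mathbf S_i(e,a)$, by $\sim$ if $a$ is ordered and by $\sim'$ otherwise. Then $\mathbf S_N$ is definable and $L\subseteq L(\mathbf S_N)$. The following claim gives equality.

\begin{claim}
If $L(\mathbf S_i)\subseteq L$, then $L(\mathbf S_{i+1})\subseteq L$.
\end{claim}

Let $\lambda$ be an $\mathbf S_{i+1}$-annotation of $T'$, and suppose that $T'\notin L$. For each node $x$, with letter $a_x$, choose $E$-terms $s_x\equiv s'_x$ such that $\fr(s_x)\in\mathbf S_i(\lambda(x),a_x)$ and $s'_x$ is a local term for $x$ in which each son is replaced by its colour. The terms $s'_x$ assemble into a term $t'$ denoting $T'$. Fix an accepting run of $\mathcal B$ on $t'$.

This run restricts to a run on each $s'_x$. Choose a run on $s_x$ with the same initial state and profile. For each leaf $\ell$ of $s_x$ labelled in $E$, choose a son $g_x(\ell)$ of $x$ that has the same trace in $s'_x$. Let the terms $t_x$ be the unique solution of the equations
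\[
t_x=a_x\bigl(s_x[\,t_{g_x(\ell)}/\ell\,]\bigr),
\]
and let $t$ be the one for the root of $T'$. Every node of $\val(t)$ is a copy of a node of $T'$, and the sons of a copy of $x$ are copies of sons of $x$.

The chosen runs combine into a run of $\mathcal B$ on $t$. An infinite branch of $t$ that eventually stays in one local term satisfies the parity condition. Any other infinite branch projects onto a branch of $T'$. Between consecutive letters it has the same largest priorities as the corresponding branch of $t'$, so it also satisfies the parity condition. Hence $\val(t)\notin L$.

Now give each copy of $x$ the colour $\lambda(x)$. The colours of its sons form $\fr(s_x)$, and branches project onto branches of $T'$. This is an $\mathbf S_i$-annotation of $\val(t)$, so $\val(t)\in L$. This contradiction proves the claim, and with it (2).

Finally, $E$ and $N$ are computable from $\mathcal A$. By Step 2 and Theorem \ref{T:CCP}, each set $\mathbf S_N(e,a)$ has a definition in a computable finite list. This gives the last assertion.
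\end{proof}

If the unordered nodes of the trees of $L$ have boundedly many sons, the conditions on multisets are first-order, and $L$ is MS-definable. This holds in particular when all letters are ordered.

\begin{defi}[Parsing]\label{D:parse}
A \emph{parsing} of a presented class $\mathcal C$ is an MS-definable set $\mathcal T$ of $\Sigma$-trees with a mapping $\dec:\mathcal T\to\mathcal C$ such that:
\begin{enumerate}[label=(P\arabic*)]
\item an MS-transduction $h$ without parameters maps each term denoting a tree $T\in\mathcal T$ to a term denoting $\dec(T)$;
\item an MS-transduction with parameters maps each $S\in\mathcal C$ to a nonempty subset of $\dec^{-1}(S)$.
\end{enumerate}
\end{defi}

\begin{thm}\label{T:parse}
In a presented class that has a parsing, recognizability, order-invariant definability and CMS-definability are equivalent. It is decidable whether a given regular set of terms is invariant.
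\end{thm}

\begin{proof}
Let $L$ be recognizable. By (P1), the set $\dec^{-1}(L)$ is recognizable, so it is CMS-definable by Theorem \ref{T:mixed}. Backwards translation along (P2) defines $L$. Proposition \ref{P:easy} gives the other implications.

Given a regular set $K$ of terms, compute the list of Theorem \ref{T:mixed} for $h^{-1}(K)$ and translate it backwards along (P2). Then $K$ is invariant if and only if it is the set of terms whose values satisfy one of the resulting sentences. Each of these equalities is decidable by Rabin's theorem.
\end{proof}

\section{Join-trees and quasi-trees}

We recall the objects of \cite{Cou17}. A \emph{join-tree} is a partial order in which the upper bounds of each node form a chain and any two nodes $x,y$ have a least upper bound $x\sqcup y$. The \emph{directions} at $x$ are the classes of nodes below $x$, where $y$ and $z$ are equivalent if $y\sqcup z<x$. An \emph{ordered join-tree} has in addition a linear order on the directions at each node. A \emph{quasi-tree} is the betweenness structure of a join-tree with at least three nodes. Nodes may carry labels from a finite set.

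A \emph{structuring} of a join-tree is a partition into convex chains, called \emph{lines}. One line, the \emph{axis}, is upwards closed. Every other line has a least strict upper bound, its \emph{top}. Passing repeatedly from a line to the line of its top leads to the axis in finitely many steps.

Join-trees and quasi-trees are presented by terms over the operations $\bullet$ (concatenation along axes), $\uplus$ (union of forests), $\mathit{ext}$ (addition of a root to a forest, with one symbol for each label), $\mathit{mkf}$ (a tree seen as a forest), and constants for the empty tree and forest. For ordered join-trees, $\uplus$ is replaced by a concatenation $\otimes$ and $\mathit{mkf}$ by $\mathit{mkh}$. The operation $\mathit{ext}$ then has two arguments, for the lines on the left and on the right. In each case the value mapping is an MS-transduction \cite[Sections 3--5]{Cou17}.

\begin{thm}\label{T:join}
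The following properties of a set $L$ of join-trees, of ordered join-trees, or of quasi-trees are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $L$ is recognizable;
\item $L$ is order-invariantly definable;
\item $L$ is CMS-definable.
\end{enumerate}
For ordered join-trees, and for sets of bounded degree, they are equivalent to MS-definability. Invariance of a regular set of terms is decidable in all three cases.
\end{thm}

\begin{proof}
We give parsings and apply Theorem \ref{T:parse}.

\emph{Join-trees.} A structured join-tree is encoded by the following mixed tree. Its nodes are the lines and the nodes of the join-tree, and its root is the axis. A line has an ordered letter, and its sons are its elements. A node of the join-tree has an unordered letter recording its label, and its sons are the lines of which it is the top. Let $\mathcal T$ consist of the mixed trees in which the two kinds of letters alternate in this way and every line has a son.

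For (P1), rename the letters of nodes into $\mathit{ext}$ and those of lines into $\mathit{mkf}$, and erase the root letter. In the local terms of nodes, rename $\bullet$ into $\uplus$. Rename each $\Omega$ into the constant of the appropriate sort.

For (P2), every join-tree has a structuring. Two parameters describe it, in such a way that its lines and tops are MS-definable \cite[Propositions 3.5 and 3.7]{Cou17}. A third parameter selects one node of each line, and a copy of this node represents the line.

\emph{Ordered join-trees.} Here a structuring also divides the lines with a given top into left and right ones, the former preceding the latter. It exists and is definable from parameters \cite[Propositions 4.3 and 4.4]{Cou17}. We use the same encoding, with all letters ordered and with the side of a line recorded in its letter. For (P1), a node with local term $s$ becomes $\mathit{ext}(s^-,s^+)$. The terms $s^-$ and $s^+$ are copies of $s$, written with $\otimes$, in which the right lines, respectively the left lines, are replaced by the empty constant.

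\emph{Quasi-trees.} Choose a node $r$ as a parameter. Let $x\leq y$ if $y\in\{x,r\}$ or $y$ is between $x$ and $r$. This is a join-tree whose betweenness structure is the given quasi-tree \cite[Proposition 5.5]{Cou17}. We then proceed as in the first case.

The assertion on MS logic follows from the observation after Theorem \ref{T:mixed}.
\end{proof}

\section{Graphs of bounded tree-width}

Graphs are simple and undirected. Tree-decompositions are indexed by ordinary, possibly infinite, trees.

We present the graphs of tree-width at most $k$ by the usual operations on graphs with $k+1$ sources. The signature has a binary symbol $\parallel$, unary symbols $\mathit{fg}_i$, constants $e_{ij}$ for $0\leq i\neq j\leq k$, and $\Omega$. The vertices of $\val(t)$ are the occurrences of the symbols $\mathit{fg}_i$. Each occurrence of $e_{ij}$ links its nearest ancestors labelled $\mathit{fg}_i$ and $\mathit{fg}_j$, if both exist. The nearest ancestors of the $k+1$ kinds form the bags of a tree-decomposition of width at most $k$. That every such graph is a value will follow from the parsing below.

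\begin{defi}[Elimination forests]
For a set $C$ of vertices, let $\partial C$ be the set of vertices outside $C$ that have a neighbour in $C$. An \emph{elimination forest} is a partial order on the vertices in which the ancestors of each vertex form a finite chain and adjacent vertices are comparable. The \emph{cone} $C_x$ is the set of vertices $y\leq x$. The \emph{width} is the supremum of the numbers $|\partial C_x|$.
\end{defi}

The sets $\{x\}\cup\partial C_x$ are the bags of a tree-decomposition of the same width.

\begin{lem}\label{L:conn}
A graph of tree-width at most $k$ has an elimination forest of width at most $k$ whose cones are connected.
\end{lem}

\begin{proof}
Root a tree-decomposition of width at most $k$, and let $\tp(x)$ be the highest node whose bag contains $x$. The nodes whose bags meet a connected set $C$ form a subtree. Let $r(C)$ be a vertex of $C$ in the bag of its highest node. Starting from the components of the graph, put $r(C)$ above the forests built recursively for the components of $C-r(C)$.

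If $x\in C$, then $\tp(r(C))\geq\tp(x)$. So $x$ is chosen after finitely many steps. A vertex $y\in\partial C$ was chosen earlier, so $\tp(y)\geq\tp(r(C))$. It shares a bag with a vertex of $C$, hence it lies in the bag of $\tp(r(C))$. That bag also contains $r(C)$, so $|\partial C|\leq k$.
\end{proof}

Boja\'nczyk and Pilipczuk proved that, for each $k$, an MS-transduction adds to every \emph{finite} graph of tree-width at most $k$ a tree-decomposition of width at most $k$ \cite[Corollary 2.2]{BP22}. We use this as follows.

\begin{lem}\label{L:finite}
For each $k$ there is an MS formula $\varepsilon(x,y,K,\bar Z)$ with the following property. Let $H$ be a finite graph of tree-width at most $k$ and $K$ a clique of $H$. For some sets $\bar Z$, the formula defines an elimination forest of $H-K$ all of whose cones satisfy $|\partial C_x|\leq k$, the boundary being taken in $H$.
\end{lem}

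\begin{proof}
Take the decomposition produced by the transduction. With further parameters, root it so that $K$ is contained in a root bag, and choose a $(k+1)$-colouring that is injective on bags. For $x,y\notin K$, let $y\leq x$ if $\tp(y)<\tp(x)$, or if $\tp(y)=\tp(x)$ and the colour of $y$ is at most that of $x$. Then $\partial C_x$ is contained in the bag of $\tp(x)$ minus $x$. Backwards translation gives $\varepsilon$.
\end{proof}

\begin{thm}\label{T:forest}
For each $k$, one MS formula with set parameters defines, in every countable graph of tree-width at most $k$ and for suitable values of the parameters, an elimination forest of width at most $k$.
\end{thm}

\begin{proof}
Fix a forest for $G$ as in Lemma \ref{L:conn}. We will define a different one.

\medskip\noindent\emph{Sets of edges.}
Write $x\to y$ if $y\in\partial C_x$. Working downwards, choose a colouring $c$ with $k^2+k+1$ colours such that $c(x)\neq c(y)$ whenever $x\to y$ or $x\to z\to y$. Any two vertices of $\partial C_x$ are linked by an arrow, so $c$ is injective on $\partial C_x$.

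For a set $D$ of edges, let $c_D(x)=\{c(y)\mid xy\in D,\ x\to y\}$. An edge $xy$ belongs to $D$ if and only if $c(y)\in c_D(x)$ or $c(x)\in c_D(y)$. So we may use sets of edges as parameters.

\medskip\noindent\emph{Finite pieces.}
We define certain cones, called \emph{zones}. The zones of depth $0$ are the components of $G$. In each zone $C$ we choose a finite nonempty set $P(C)$, its \emph{piece}, that is upwards closed in $C$. We also choose a finite connected subgraph $W(C)$ of $G[C]$ that contains $P(C)$.

The components of $C-P(C)$ are cones. They are the \emph{sons} of $C$, and are zones of the next depth. For each son $C'$, we require that $P(C')$ contain the finite set $W(C)\cap C'$ and a vertex adjacent to $P(C)$. Since every piece contains the root of its zone, the pieces partition the vertices.

If $C$ has depth $d$, then $W(C)$ meets only pieces of depths $d$ and $d+1$. Hence the graphs $W(C)$ whose depths have the same residue modulo $3$ are pairwise disjoint. For each residue $i$, let $L_i$ be the union of the corresponding pieces, and $D_i$ the set of edges of the corresponding graphs $W(C)$. The pieces are exactly the nonempty intersections of the sets $L_i$ with the components of $(V(G),D_i)$.

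Let a further set $D$ contain, for each son $C'$ of a zone $C$, one edge between $P(C')$ and $P(C)$. With $L_0,L_1,L_2$, it defines the son relation on pieces. Thus the pieces, the zones and their boundaries are definable from parameters.

\medskip\noindent\emph{Torsos.}
Let $H_C$ be the graph $G[P(C)\cup\partial C]$ in which $\partial C$, and $\partial C'$ for each son $C'$, are made into cliques. It is finite and definable. The bags $\{x\}\cup\partial C_x$ for $x\in P(C)$ form a tree-decomposition of $H_C$ of width at most $k$. Indeed, $\partial C$ lies in the root bag, and $\partial C'$ lies in the bag of the father of the root of $C'$.

Lemma \ref{L:finite}, applied to $H_C$ and $\partial C$, gives an order $\leq_C$ on $P(C)$. The parameters for all zones can be stored simultaneously. Their values on $P(C)$ are stored in place. Their values on $\partial C$ are stored at one vertex of $P(C)$, in a table indexed by the colouring $c$. So the orders $\leq_C$ are defined by one formula.

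\medskip\noindent\emph{The new forest.}
For a son $C'$ of $C$, the set $\partial C'\cap P(C)$ is a nonempty clique of $H_C$, hence a chain for $\leq_C$. Put all vertices of $C'$ below the least element of this chain and below its ancestors for $\leq_C$. Together with the orders $\leq_C$, this gives a definable elimination forest of $G$.

Let $y\in P(C)$, and let $B$ be its cone for $\leq_C$. The new cone of $y$ is the union of $B$ and of the sons $C'$ such that $\partial C'$ meets $B$. Since each $\partial C'$ is a clique of $H_C$, the boundary of this set in $G$ is contained in the boundary of $B$ in $H_C$. It therefore has at most $k$ elements.
\end{proof}

\begin{thm}\label{T:tw}
The following properties of a set $L$ of countable graphs of tree-width at most $k$ are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $L$ is recognizable;
\item $L$ is order-invariantly definable;
\item $L$ is CMS-definable.
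\end{enumerate}
Invariance of a regular set of terms is decidable.
\end{thm}

\begin{proof}
We give a parsing. All letters are unordered. There is one letter reserved for the root, and a letter $(i,I)$ for each $i\leq k$ and $I\subseteq\{0,\dots,k\}-\{i\}$. The mapping $h$ erases the root letter and renames $\bullet$ into $\parallel$. It replaces $(i,I)(s)$ by $\mathit{fg}_i$ applied to the parallel composition of $s$ with the constants $e_{ij}$, $j\in I$. The resulting graph depends only on the mixed tree, which gives $\dec$ and (P1).

For (P2), use Theorem \ref{T:forest}. Choose also a colouring $b$ with values in $\{0,\dots,k\}$ that is injective on the sets $\{x\}\cup\partial C_x$. The correctness of all parameters is MS-expressible. Add a root to the forest, and label $x$ by $(b(x),I)$, where $I$ is the set of colours of the ancestors adjacent to $x$. If $y$ is such an ancestor and $x\leq z<y$, then $y\in\partial C_z$, so $b(z)\neq b(y)$. Hence $y$ is the nearest ancestor of $x$ with its colour, and $\dec$ returns the given graph. Theorem \ref{T:parse} applies.
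\end{proof}

\section{Cographs}

\subsection{Cotrees}

A \emph{cotree} is a join-tree in which every node is a leaf or the join of two leaves, and whose inner nodes are labelled $0$ or $1$. Between two comparable inner nodes with the same label, there must be a node with the other label. The vertices of its graph are the leaves, and $x,y$ are adjacent if $x\sqcup y$ has label $1$.

The graphs obtained in this way are the countable \emph{cographs}, that is, the graphs without an induced path on four vertices. The cotree is determined by the graph. The leaves below $x\sqcup y$ form the least module that contains $x$ and $y$ and overlaps no module \cite{CD,HPW}. Hence the relation $z\leq x\sqcup y$ on vertices is MS-definable.

The same adjacency rule associates a cograph with every $\{0,1\}$-labelled join-tree that has a leaf. We present cographs by the terms of Section 4 for such join-trees.

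Let $G$ be a cograph with vertex set $V$. We identify a direction with its set of leaves. So, for $x\neq y$, the set
\[
D(x,y)=\{z\in V\mid x\sqcup z<x\sqcup y\}
\]
is a direction, with \emph{parent} $x\sqcup y$. A \emph{region} is a direction or $V$. Regions are modules, and any two are nested or disjoint. For a region $R$, the directions of $G[R]$ are those of $G$ properly contained in $R$. Collapsing pairwise disjoint directions to single vertices replaces them by leaves in the cotree. The quotient is the subgraph induced by keeping one vertex from each.

For $x\in R$, the directions $D(y,x)$ with $y\in R-\{x\}$ partition $R-\{x\}$. We say that they are \emph{pendant} at $x$ in $R$. Collapsing them gives the \emph{comb} of $(R,x)$.

A \emph{pivoting} $\mathcal S$ is obtained by choosing a \emph{pivot} $x_V$ in $V$, then a pivot $x_C$ in each direction $C$ pendant at $x_V$, and so on, in such a way that every vertex becomes a pivot after finitely many steps. Always choosing the first vertex in an enumeration of $V$ gives one. The regions reached form a rooted tree, also denoted by $\mathcal S$. For each direction $D$ there is a unique $C\in\mathcal S$ with $x_C\in D\subseteq C$. The directions pendant at $x_C$ in $D$ are sons of $C$.

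\subsection{Cographs cannot be parsed}

A \emph{layout of width at most $k$} of a graph is a join-tree, with the vertices as leaves, that satisfies the following condition. If $X$ is the set of vertices in any union of directions at one node, then the adjacency matrix between $X$ and its complement has rank at most $k$ over $GF(2)$. Cotrees are layouts of width at most $1$. The rooted subcubic decompositions that define rank-width are layouts too.

\begin{prop}\label{P:nolayout}
There is a countable cograph $G$ from which no CMS-transduction produces a layout of finite width, each vertex being represented by its first copy.
\end{prop}

\begin{proof}
Let $V$ be a countable dense subset of $\{0,1\}^\omega$. Make two sequences adjacent if their longest common prefix has odd length. Suppose that a transduction produces a layout $J$ of finite width, and view its parameters as a finite colouring of $V$.

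Treating the colours one at a time, we find a cylinder in which each colour is dense or absent. Let $C$ be the set of vertices in this cylinder. It is a module. Consider a bijection between finite subsets of $C$ that preserves colours and lengths of common prefixes. By back-and-forth it extends to a permutation of $C$ with the same properties. Extended by the identity, this is an automorphism of the coloured graph, and so it induces an automorphism of $J$.

Let $x,z\in C$ be distinct. No copy $(z,i)$ of $z$ is an ancestor of $x$ in $J$. Otherwise, choose $z'\neq z$ of the same colour as $z$, sharing a longer prefix with $z$ than $x$ does. Some automorphism fixes $x$ and exchanges $z$ and $z'$. It then exchanges $(z,i)$ and $(z',i)$, which are comparable because both are ancestors of $x$. This is impossible.

Hence the join in $J$ of two distinct vertices $x,y\in C$ is a copy of a vertex outside $C$. By Lemma \ref{L:comp}, for a suitable $m$ it depends only on the $m$-type of $(C,x,y)$. So there are only finitely many such joins.

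Choose vertices $a_1,b_1,a_2,b_2,\dots$ of $C$ that leave a fixed infinite sequence at increasing, alternately odd and even, depths. Then $a_i$ is adjacent to $b_j$ if and only if $i\leq j$. By Ramsey's theorem we may assume that the $a_i$ lie in distinct directions at one node of $J$. Each $b_j$ lies in at most one of these directions. By a second extraction, we may assume that it does not lie in that of $a_i$ for $i\neq j$. The union of the directions of $a_1,a_3,\dots$ then avoids $b_2,b_4,\dots$. Its matrix contains an infinite triangular matrix, a contradiction.
\end{proof}

In particular, the auxiliary order used in \cite{CD} to construct the modular decomposition cannot be replaced by parameters. A formula about the graph has no evident way of colouring all nodes of the cotree. We next show that it can colour any well-founded family of them.

\subsection{Encoding well-founded families}

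For finite trees, inner nodes were encoded by leaves in \cite{PT,CK}. Our encoding uses maximal cliques.

\begin{defi}[Marked families]
A \emph{marked family} is a set $\mathcal N$ of regions that contains no infinite chain, with a \emph{marker} $x_C\in C$ for each $C\in\mathcal N$. We require that $x_C\notin C'$ whenever $C'\in\mathcal N$ and $C'\subsetneq C$.
\end{defi}

\begin{lem}\label{L:code}
There is an MS formula $\gamma(x,C,\bar Z)$ such that, for every marked family $\mathcal N$ of a countable cograph, some value of $\bar Z$ makes $\gamma$ define the set of pairs $(x_C,C)$, $C\in\mathcal N$.
\end{lem}

\begin{proof}
The \emph{depth} of $C\in\mathcal N$ is the number of members that properly contain it. It suffices to treat the subfamily $\mathcal N'$ of members whose depth has a given residue modulo $3$.

For $C\in\mathcal N'$, call the directions $D(y,x_C)$ with $y\in C-\{x_C\}$ \emph{valued}, and give $D(y,x_C)$ the label of $x_C\sqcup y$ as its value. A direction is valued for at most one $C$. For a nonempty set $A$ of vertices, let $v(A)$ be the value of the least valued direction containing $A$, or $0$ if there is none. A valued direction that contains $x_C$ contains $C$. Colour a vertex $y$ red if $v(\{y\})=1$.

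\begin{claim}
For a region $R$, we have $v(R)=1$ if and only if some maximal clique of $G[R]$ is entirely red.
\end{claim}

Let $R$ be partitioned into modules. A maximal clique of $G[R]$ is obtained by choosing a maximal clique of the quotient and then a maximal clique in each chosen part. Call $R$ \emph{central} for $C\in\mathcal N'$ if $x_C\in R\subseteq C$.

Suppose that $R$ is central for $C$. Then $v(R)=v(\{x_C\})$. Partition $R$ into $\{x_C\}$ and valued directions of $C$, and assume the claim for these directions. Those of value $1$ are the neighbours of $x_C$ in the comb. They are pairwise adjacent, and form with $x_C$ a maximal clique of the comb. If $x_C$ is red, we obtain a red maximal clique of $G[R]$. If not, a red maximal clique would meet only directions of value $1$, and $x_C$ could be added to it. So the claim holds for $R$.

Suppose that $R$ is not central for any $C$. Partition it into the maximal members of $\mathcal N'$ that it contains and single vertices. Let $D$ be a direction, valued for some $C'$, that contains one of the parts. If $D\subsetneq R$, then $C'\subseteq R$ is excluded by the choice of the parts. So $R\subsetneq C'$, and $R$ contains $x_{C'}$, which is excluded too. Hence $R\subseteq D$. All parts therefore have the value $v(R)$, and the claim for them implies the claim for $R$.

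A valued direction of $C$ is either a member of $\mathcal N'$ or not central. Induction on the well-founded set $\mathcal N'$ now proves the claim. So $v$ is MS-definable on regions from the set of red vertices.

\medskip
Let $C\in\mathcal N'$ and $x=x_C$. Call a region $R\ni x$ \emph{good} if $v(D(y,x))$ is the label of $x\sqcup y$ for all $y\in R-\{x\}$. Then $C$ is good. Suppose that $C\neq V$, and let $p$ be its parent. We show that a good region contains no vertex $y$ with $x\sqcup y>p$.

Let $R\ni x$ contain such a vertex $y$, and put $q=x\sqcup y$. If $C$ has depth at least $3$, let $C_1\subsetneq C_2\subsetneq C_3$ be the next members of $\mathcal N$ above it. In that case replace $q$ by the parent of $C_1$ if the latter is lower. We still have $q>p$, and all leaves below $q$ now lie in $C_2$. Both labels occur in the interval $[p,q]$. So there is $y'\in R-C$ such that $x\sqcup y'$ lies in this interval and has a label different from $v(C)$.

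We check that $v(D(y',x))=v(C)$. Only the valued directions of members of $\mathcal N'$ above $C$ can contain $C$ or $D(y',x)$. If $C$ has depth less than $3$, there are none. Otherwise these members contain $C_3$, so each of their valued directions contains $C_2$ or is disjoint from it. Both $C$ and $D(y',x)$ lie in $C_2$, so their values agree. Hence $R$ is not good.

Thus $C$ is the largest or the second largest good region containing $x$. One parameter gives the set of markers, and another says which case holds.
\end{proof}

Distinct members have distinct markers, and being a marked family is CMS-expressible. So CMS formulas can quantify over marked families labelled by a finite set. This includes labelled families of pairwise disjoint directions.

\subsection{Fixed points over directions}

A \emph{decorated cograph} is a cograph with finitely many sets of directions. Such a set $X$ is represented by the binary relation $\{(x,y)\mid D(x,y)\in X\}$. Regions are modules for these relations. Restricting to a region, or collapsing directions, gives a decorated cograph.

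Let $\varphi_1,\dots,\varphi_l$ be CMS sentences that are monotone, on all decorated cographs, in some of the decorations $X=(X_1,\dots,X_l)$. For each ordinal $\alpha$, let
\[
X_i^\alpha=\{D\mid D\text{ is a direction and }(G[D],X^\beta)\models\varphi_i\text{ for some }\beta<\alpha\}.
\]
The sequence stabilizes at the least fixed point $X^\infty$. The other decorations stay fixed and are omitted from the notation.

\begin{prop}\label{P:fix}
For each $i$, the property $(G,X^\infty)\models\varphi_i$ is CMS-definable in the decorated cograph $G$ without $X$. The same holds for the greatest fixed point.
\end{prop}

\begin{proof}
The second assertion follows from the first by complementation. The proof of the first is an induction on the number of stages at which the type of a region increases. It is reminiscent of the rank arguments of \cite{KV}.

\medskip\noindent\emph{Types.}
Choose $m$ such that the $m$-type determines each $\varphi_i$ and says whether the graph and its complement are connected. Let $n$ be the number of $m$-types of decorated cographs. Let $\leq$ be the least preorder in which the type of $(H,Y)$ is below that of $(H,Y')$ whenever $Y\subseteq Y'$. The sentences $\varphi_i$ are preserved upwards.

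A type is \emph{admissible} for a direction $D$ if it agrees with $G[D]$ on the two connectivity properties. Substituting for $D$ a decorated cograph of admissible type preserves the alternation of labels in the cotree. So the result is a decorated cograph in which the substituted part is a direction. All types used below as labels are required to be admissible.

For a region $R$, let $t_\alpha(R)$ be the type of $(G[R],X^\alpha)$. It increases with $\alpha$. Call $\alpha$ a \emph{jump} of $R$ if $t_\alpha(R)\leq t_\beta(R)$ for no $\beta<\alpha$. Thus $0$ is a jump, and there are at most $n$ jumps. If $\delta$ is the last jump of $R$ with $\delta\leq\alpha$, then $t_\alpha(R)\leq t_\delta(R)$.

\medskip\noindent\emph{Frames.}
A \emph{frame} $\lambda$ assigns types to pairwise disjoint directions, called its \emph{exits}. A region is \emph{outer} if it is not properly contained in an exit. Let $R$ be outer, and let $Y$ be a tuple of sets of outer directions. We denote by $\ev(R,Y,\lambda)$ the type obtained from $(G[R],Y)$ by substituting, for each exit $D\subseteq R$, a decorated cograph of type $\lambda(D)$. It is CMS-definable by Lemma \ref{L:comp}. If every exit $D$ has the label $t_\alpha(D)$, then $\ev(R,X^\alpha,\lambda)=t_\alpha(R)$.

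The mapping $\ev$ is monotone in $Y$ and in the labels $\lambda$. For $Y$ this is immediate. For the labels, each inequality between types is a chain of $n$ generating inequalities. We perform these $n$ steps simultaneously at all exits, substituting at each step structures that witness them.

A frame is \emph{true} if $\lambda(D)\leq t_\infty(D)$ for all exits $D$. It \emph{dominates} $\alpha$ if $\lambda(D)\geq t_\alpha(D)$ for all exits $D$.

We construct formulas $\Psi_j(R,\tau,\lambda)$, for outer regions $R$ and types $\tau$, with two properties.
\begin{itemize}
\item[(S)] If $\lambda$ is true and $\Psi_j(R,\tau,\lambda)$ holds, then $\tau\leq t_\infty(R)$.
\item[(C)] Let $\mathcal S$ be a pivoting that contains $R$ and all exits, and let $\lambda$ dominate $\alpha$. Suppose that every member of $\mathcal S$ that is contained in $R$, is outer, and is not an exit has at most $j$ jumps $\leq\alpha$. Then $\Psi_j(R,t_\alpha(R),\lambda)$ holds.
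\end{itemize}
This suffices. With the empty frame, $(G,X^\infty)\models\varphi_i$ if and only if $\Psi_n(V,\tau,\emptyset)$ holds for some type $\tau$ that satisfies $\varphi_i$.

\medskip\noindent\emph{The formulas.}
Let $\Psi_0(R,\tau,\lambda)$ say that $R$ is an exit and $\tau\leq\lambda(R)$. Properties (S) and (C) are clear.

Given $\Psi_j$, let $\Psi_j^+(D,\tau,\lambda)$ say that $\Psi_0(D,\tau,\lambda)$ holds, or that there are a vertex $x\in D$ lying in no exit and a frame $\mu$, whose exits are the directions pendant at $x$ in $D$, such that:
\begin{itemize}
\item $\Psi_j(D',\mu(D'),\lambda)$ holds for each of these pendant directions $D'$;
\item $\tau\leq\ev(D,Y,\mu)$ for every \emph{closed} tuple $Y$ of sets of directions of the comb of $(D,x)$. Here $Y$ is closed if $D''\in Y_i$ whenever $\ev(D'',Y,\mu)$ satisfies $\varphi_i$.
\end{itemize}
The directions of the comb have the forms $D(y,x)$ and $D(x,y)$. So $Y$ is encoded by sets of vertices $y$, and $\Psi_j^+$ is a CMS formula.

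Let $\Psi_{j+1}(R,\tau,\lambda)$ say that $\Psi_0(R,\tau,\lambda)$ holds, or that there is a marked family $\mathcal N$ labelled by types $\nu$, with the following properties. Its members are outer and are not exits, its largest member is $R$, and $\tau\leq\nu(R)$. Moreover, for each $C\in\mathcal N$,
\begin{equation}\label{E:check}
\nu(C)\leq\ev(C,Y^C,\lambda_C).
\end{equation}
Here the exits of $\lambda_C$ are the maximal sets among the members of $\mathcal N$ and the exits of $\lambda$ properly contained in $C$. They keep their labels. The set $Y_i^C$ consists of the directions $D\subsetneq C$, outer for $\lambda_C$, such that $\Psi_j^+(D,\sigma,\lambda_C)$ holds for some type $\sigma$ satisfying $\varphi_i$. By Lemma \ref{L:code}, $\Psi_{j+1}$ is a CMS formula.

\medskip\noindent\emph{Proof of (S).}
Assume (S) for $\Psi_j$, and let $\lambda$ be true. In the definition of $\Psi_j^+$, the frame $\mu$ is then true. So the restriction of $X^\infty$ to the comb is closed, and $\tau\leq\ev(D,X^\infty,\mu)\leq t_\infty(D)$. Hence $\Psi_j^+$ satisfies (S).

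For $\Psi_{j+1}$, we show that $\nu(C)\leq t_\infty(C)$ by well-founded induction on $\mathcal N$. The frame $\lambda_C$ is true by the induction hypothesis. Hence $Y^C\subseteq X^\infty$, and \eqref{E:check} gives the inequality.

\medskip\noindent\emph{Proof of (C).}
Assume (C) for $j$, and the hypotheses of (C) for $j+1$. We may suppose that $R$ is not an exit. Consider the members $C$ of $\mathcal S$ that are contained in $R$, are outer, and are not exits. Assign ordinals to them from the top. Let $\alpha_R$ be the last jump of $R$ that is at most $\alpha$. Let $\alpha_C$ be the last jump of $C$ that is at most the ordinal of its father.

Let $\mathcal N$ consist of $R$ and of those $C$ whose ordinal is smaller than that of their father. Mark them by their pivots, and let $\nu(C)=t_{\alpha_C}(C)$. Ordinals decrease along $\mathcal N$, so this is a marked family. Also $t_\alpha(R)\leq\nu(R)$.

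Fix $C\in\mathcal N$ and put $\delta=\alpha_C$. The frame $\lambda_C$ dominates $\delta$. Let $\mathcal P$ be the set of members of $\mathcal S$ that are contained in $C$, are outer for $\lambda_C$, and are not exits of $\lambda_C$. Each of them has the ordinal $\delta$, so $\delta$ is one of its jumps. Therefore:
\begin{equation}\label{E:drop}
\text{for }\beta<\delta,\text{ every member of }\mathcal P\text{ has at most }j\text{ jumps}\leq\beta.
\end{equation}

Let $D\subsetneq C$ be outer for $\lambda_C$, and let $\beta<\delta$. We claim that $\Psi_j^+(D,t_\beta(D),\lambda_C)$ holds. This is clear if $D$ is an exit of $\lambda_C$. Otherwise take $C'\in\mathcal S$ with $x_{C'}\in D\subseteq C'$. Then $C'\in\mathcal P$, and $x=x_{C'}$ lies in no exit of $\lambda_C$. The directions $D'$ pendant at $x$ in $D$ belong to $\mathcal S$. Put $\mu(D')=t_\beta(D')$. By \eqref{E:drop} and (C) for $j$, each $\Psi_j(D',\mu(D'),\lambda_C)$ holds. Now let $Y$ be closed. By monotonicity of $\ev$ and induction on $\gamma\leq\beta$, it contains the restriction of $X^\gamma$ to the comb. Hence $t_\beta(D)\leq\ev(D,Y,\mu)$, which proves the claim.

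By the claim and the definition of $X^\delta$, the tuple $Y^C$ contains the restriction of $X^\delta$ to the directions $D\subsetneq C$ that are outer for $\lambda_C$. Since $\lambda_C$ dominates $\delta$, we get $\nu(C)=t_\delta(C)\leq\ev(C,Y^C,\lambda_C)$. This is \eqref{E:check}.
\end{proof}

The fixed point inside a direction $D$ can be computed in $G[D]$. So the sentences given by Proposition \ref{P:fix}, evaluated in directions, define the fixed point itself. They are monotone in any further decorations in which the $\varphi_i$ are monotone. The proposition can therefore be applied repeatedly to nested fixed points.

\subsection{Recognizable sets of cographs}

\begin{thm}\label{T:co}
The following properties of a set $L$ of countable cographs are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $L$ is recognizable;
\item the cotrees of the members of $L$ form a CMS-definable set;
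\item $L$ is CMS-definable;
\item $L$ is order-invariantly definable.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{P:easy} gives (3)$\Rightarrow$(4)$\Rightarrow$(1). Assume (1). The labelled join-trees whose graph is in $L$ form a recognizable set, which is CMS-definable by Theorem \ref{T:join}. Being a cotree is a first-order property, so (2) holds.

Assume (2). With a pivoting $\mathcal S$ of $G$ we associate a mixed tree $M(G,\mathcal S)$. Each $C\in\mathcal S$ is an ordered node. Its sons are the nodes $x_C\sqcup y$ of the cotree, for $y\in C-\{x_C\}$, in increasing order. These are unordered and keep their labels. The sons of such a node are the pendant directions $D(y,x_C)$ of which it is the parent.

The cotree is MS-interpretable in $M(G,\mathcal S)$. By Theorem \ref{T:mixed}, there is a definable scheme such that, for every pivoting $\mathcal S$, we have $G\in L$ if and only if $M(G,\mathcal S)$ has an annotation.

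Consider the following game. Its positions are pairs $(R,e)$ of a region and a colour. A round has three moves.
\begin{enumerate}[label=(\roman*)]
\item Refuter names a vertex $y\in R$.
\item Prover chooses regions $R=C_0\supsetneq\dots\supsetneq C_r$ with pivots. Each $C_{i+1}$ is pendant at the pivot of $C_i$, and the pivot of $C_r$ is $y$. The other directions pendant at these pivots in their regions form the \emph{border}. These data determine an upper part of a mixed tree. Prover colours it, border included, giving $R$ the colour $e$ and satisfying the scheme at all nodes outside the border.
\item Refuter chooses a direction $D$ of the border. Play continues from $D$ and its colour. The priority of the round is the largest one on the path from $R$, excluded, to $D$.
\end{enumerate}
A player who cannot move loses. Prover wins an infinite play if it satisfies the parity condition.

If $G\in L$, then Prover wins from $(V,e)$ for some initial colour $e$, by following a fixed pivoting and annotation. Conversely, suppose that she has such a winning strategy. Let Refuter always name the first vertex of the current region in a fixed enumeration of $V$, and let him range over all choices in (iii). Every vertex is eventually a pivot, so Prover's answers form a pivoting $\mathcal S$ and a colouring of $M(G,\mathcal S)$. Its infinite branches correspond to plays, so this colouring is an annotation. Hence $G\in L$.

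Take a decoration $W_{\pi,e'}$ for each priority $\pi\leq d$ and each colour $e'$, where $d$ is the largest priority. Consider the following property of $(R,e)$: for every $y$, Prover has an answer in which each border direction, of colour $e'$ and reached with priority $\pi$, belongs to $W_{\pi,e'}$. The regions $C_i$ and the border form a marked family. The colour of a node $x_{C_i}\sqcup z$ can be stored at the marker of one of its sons. By Lemma \ref{L:code}, the property is expressed by a CMS sentence $\chi_e$ about $G[R]$. This sentence is monotone in all decorations.

The winning positions of Prover are given by the nested fixed point
\[
\theta_dW_d\ \cdots\ \theta_0W_0.\ (\chi_e)_{e},
\]
where $W_\pi=(W_{\pi,e})_e$, and $\theta_\pi$ is the greatest fixed point for even $\pi$ and the least one for odd $\pi$ \cite{EJ,Wal}. Applying Proposition \ref{P:fix} $d+1$ times, from the inside, gives a CMS sentence saying that Prover wins from $(V,e)$. The disjunction over the initial colours defines $L$.
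\end{proof}

\section{Conclusion}

For the classes studied here, recognizability by a parity automaton on infinite terms has a purely logical description. Consequently, a set that is recognizable for our signatures is recognizable for every presentation of its class by an MS-transduction from terms. In particular, for graphs of tree-width at most $k$, it is enough to consider terms with $k+1$ sources.

We have not settled whether the equivalence holds for all countable graphs of bounded rank-width. Proposition \ref{P:nolayout} shows that it cannot be proved by transducing decompositions, as is done for finite graphs in \cite{Sie}. Theorem \ref{T:co} shows that it may hold nevertheless. Its proof uses the fact that the directions of a cotree form a definable nested family. For larger rank-width, one needs either a substitute for this family or a way of computing fixed points over cuts that cross.

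\end{document}
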